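\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[The Stable Capillary Bernstein Theorem in $\R^4_+$]
{A Short Proof of the Stable Capillary Bernstein Theorem in $\R^4_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that complete, two-sided, stable capillary minimal
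hypersurfaces of $\R^4_+$ are flat when the contact angle satisfies
$|\cos\theta|<\frac35\sin^2\theta$. This range contains the one obtained by
Li, Lu and Xia. The proof uses two test functions in the stability inequality
and one linear Neumann problem.
\end{abstract}
\maketitle

\section{Introduction}

Entire minimal graphs in $\R^{n+1}$ are affine exactly when $n\leq7$; see
\cite{Simons,BDGG}. The stable Bernstein problem replaces graphs by complete
two-sided stable minimal immersions. For $n=2$, flatness is due to
do Carmo--Peng, Fischer-Colbrie--Schoen and Pogorelov \cite{dCP,FCS,Pog}.
Schoen--Simon--Yau \cite{SSY} obtained it for $n\leq5$ assuming Euclidean volume
growth. For $n=3$, Chodosh--Li \cite{CL} removed this assumption by studying
the level sets of the Green function. Other proofs use $\mu$-bubbles
\cite{CL2}, weighted volume comparison \cite{CMR,HW}, or pointwise gradient
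estimates for the Green function \cite{CCMMR} and for Jacobi fields
\cite{Lynch}. The cases $n=4,5$ were settled in \cite{CLMS,Mazet}, and a
preprint of Hong--Li--Wang \cite{HLW} treats $n=6$ through integral estimates
for the Green function.

In a half-space, the analogous objects are minimal hypersurfaces which meet
the supporting hyperplane at a constant angle $\theta\in(0,\pi)$. These
\emph{capillary} minimal hypersurfaces are the critical points of area minus
$\cos\theta$ times wetting area, and stability refers to the second variation
of this energy. Hong--Saturnino \cite{HS} proved that the complete stable ones
in $\R^3_+$ are flat. Under Euclidean volume growth, flatness was proved by
Li--Zhou--Zhu \cite{LZZ} for $3\leq n\leq5$ and angles near $\pi/2$, and by
Wang--Zhang \cite{WZ} for embedded hypersurfaces with $n\leq4$ and all angles.

Li--Lu--Xia \cite{LLX} recently removed the volume growth assumption in
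$\R^4_+$ for
\[
 |\cot\theta|<\kappa_*=4\,\Gamma(3/4)^2/\Gamma(1/4)^2\approx0.457,
\]
that is, for $\theta$ between about $65.44^\circ$ and $114.56^\circ$. They
show that the hypersurface has one end, construct a conformal metric from a
hypergeometric function, bound the area of free boundary $\mu$-bubbles in that
metric, deduce cubic volume growth, and finish with a curvature estimate.

In this paper, we prove their theorem without any information on topology or
volume growth. Our assumption on the angle is
\begin{equation}\label{eq:angle}
 |\delta|<\frac35,\qquad\text{where}\quad
 \delta:=\frac{\cos\theta}{\sin^2\theta}.
\end{equation}
It holds, in particular, when
\[
 62.08^\circ\leq\theta\leq117.92^\circ .
\]

\begin{theorem}\label{thm:main}
Let $X:(M^3,\partial M)\to(\R^4_+,\partial\R^4_+)$ be a complete, connected,
two-sided stable capillary minimal immersion. If its contact angle satisfies
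\eqref{eq:angle}, then $X$ is flat.
\end{theorem}

Since $\delta^2=\cot^2\theta\,(1+\cot^2\theta)$, the inequality
$|\cot\theta|\leq\frac12$ gives $|\delta|\leq\frac{\sqrt5}{4}<\frac35$. As
$\kappa_*<\frac12$, Theorem~\ref{thm:main} contains \cite[Theorem~1]{LLX}.

\medskip
\noindent\textbf{Strategy and proof outline.}
Let $h$ be the second fundamental form, and let $v$ be a positive harmonic
function with zero Neumann data. Testing stability with $|\nabla\log v|\,\eta$
and with $|h|\,\eta$, we prove
\[
 \int_M|\nabla\log v|^4\eta^2\leq C\int_M|\nabla\log v|^2|\nabla\eta|^2,
 \qquad
 \int_M|h|^4\eta^4\leq C\int_M|\nabla\eta|^4 .
\]
Both follow from one integration by parts, Lemma~\ref{lem:key}, which also
disposes of the boundary terms. Next let $G>0$ be the finite-energy Neumann
potential of a bump function. We apply the first inequality to
$v=G+\varepsilon$, for which $|\nabla\log v|\leq|\nabla G|/\varepsilon$ is
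square integrable. The cutoff at infinity can therefore be removed, and
$\varepsilon\to0$ gives $|\nabla\log G|\in L^4(M)$. The second inequality with
$\eta=G/(G+\varepsilon)$ then gives $h\equiv0$.

Several ingredients come from earlier work. The tensor $P$ in
Section~\ref{sec:harmonic}, and the idea of moving a boundary term into the
interior by pairing a tensor with the gradient of the height, are due to
Li--Lu--Xia, who use them to prove one-endedness. The boundary expression in
Section~\ref{sec:curvature} appears in their Appendix~B, which refines the
capillary Schoen--Simon--Yau estimate of \cite{LZZ}. Combining Bochner's
formula with stability goes back to Schoen--Yau \cite{SY}, and our first
inequality is an integral form of the Cheng--Yau estimate \cite{CY}. Cutoffs
made from the Green function were inserted in curvature estimates in
\cite{CL,CCMMR}. The closest argument without boundary is that of \cite{HLW},
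where the integrals $\int|\nabla G|^4G^{-\sigma-1}$ are bounded in dimension
six using a shifted Hessian and divergence identities for tensors built from
$h$. What we add is the direct $L^4$ bound in dimension three by means of
$G+\varepsilon$, and the two capillary inequalities above.

\medskip
\noindent\textbf{Disclosure on AI assistance.}
This paper was written by an AI system. Its computations are given in full
and have not been checked by computer algebra.

\section{Preliminaries on capillary minimal hypersurfaces}

From now on, $X$ and $\theta$ are as in Theorem~\ref{thm:main}, and $C$ is a
constant depending only on $\theta$. Supports of functions may meet
$\partial M$. By completeness, the intrinsic balls $B_R$ about a fixed point
are relatively compact. We fix Lipschitz functions $0\leq\chi_R\leq1$ with
$\chi_R=1$ on $B_R$, $\chi_R=0$ outside $B_{2R}$, and $|\nabla\chi_R|\leq1/R$.

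Our sign conventions are those of \cite{LLX}. We write $g$ for the induced
metric, $\nu$ for the unit normal, $\mu$ for the outward unit conormal, and
$h(U,V)=\langle\bar\nabla_U\nu,V\rangle$. Symmetric $2$-tensors are identified
with endomorphisms. The tensor $h_{ijk}=\nabla_kh_{ij}$ is fully symmetric and
trace-free. The Gauss equation and Simons' identity \cite{Simons} read
\begin{equation}\label{eq:simons}
 \Ric(U,U)=-|hU|^2,\qquad \tfrac12\Delta|h|^2=|\nabla h|^2-|h|^4 .
\end{equation}
Stability means that
\begin{equation}\label{eq:stability}
 \int_M|h|^2\phi^2+\int_{\partial M}q\,\phi^2\leq\int_M|\nabla\phi|^2,
 \qquad q:=\cot\theta\,h(\mu,\mu),
\end{equation}
for all smooth $\phi$ with compact support, and hence for all Lipschitz $\phi$
with compact support.

Let $E_4=(0,0,0,1)$, $\nu_4=\langle\nu,E_4\rangle$, and
$Y=E_4-\nu_4\nu=\nabla x_4$. Then
\begin{equation}\label{eq:Y}
 |Y|^2+\nu_4^2=1,\qquad \nabla Y=-\nu_4h,\qquad \nabla\nu_4=hY,
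\end{equation}
and the contact angle condition says that
\begin{equation}\label{eq:contact}
 \nu_4=\cos\theta,\qquad Y=-\sin\theta\,\mu\qquad\text{on }\partial M.
\end{equation}
The next identities are known (see \cite{LZZ,LLX}); we recall their proof.

\begin{lemma}\label{lem:boundary}
On $\partial M$ we have
\begin{equation}\label{eq:bdry-h}
 \tfrac12\partial_\mu|h|^2=\cot\theta\,\bigl(2|h|^2h(\mu,\mu)-\tr h^3\bigr),
\end{equation}
and every smooth $u$ with $\partial_\mu u=0$ satisfies
\begin{equation}\label{eq:bdry-u}
 \tfrac12\partial_\mu|\nabla u|^2=-\cot\theta\,h(\nabla u,\nabla u).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:contact} along $U\in T(\partial M)$. By \eqref{eq:Y},
\[
 h(U,\mu)=0,\qquad \nabla_U\mu=\cot\theta\,hU .
\]
Differentiating $\langle\nabla u,\mu\rangle=0$ along $U=\nabla u$ now gives
\eqref{eq:bdry-u}.

At a boundary point, choose principal directions $e_1=\mu,e_2,e_3$ with
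principal curvatures $\kappa_i$. For $\alpha=2,3$, extend $e_\alpha$
tangentially to $\partial M$ and differentiate $h(e_\alpha,\mu)=0$ along
$e_\alpha$. This gives
$h_{\alpha\alpha1}=\cot\theta\,\kappa_\alpha(\kappa_1-\kappa_\alpha)$. Since
$\sum_ih_{ii1}=0$,
\[
 \tfrac12\partial_\mu|h|^2=\sum_i(\kappa_i-\kappa_1)h_{ii1}
 =-\cot\theta\sum_i\kappa_i(\kappa_i-\kappa_1)^2 .
\]
Expanding and using $\sum_i\kappa_i=0$, we get \eqref{eq:bdry-h}.
\end{proof}

We close the section with a capillary version of the Hardy inequality for
minimal submanifolds \cite{Carron}. Put $\rho=(1+|X|^2)^{1/2}$, so that
$|\nabla\rho|\leq1$.

\begin{lemma}\label{lem:hardy}
Every $\phi\in C_c^\infty(M)$ satisfies
$\int_M\rho^{-2}\phi^2\leq64\int_M|\nabla\phi|^2$.
\end{lemma}

\begin{proof}
Note that $|\cot\theta|\leq|\delta|<\frac35$. Let
$V=\rho^{-2}X^T+|\cot\theta|\,\rho^{-1}Y$, where $X^T=\rho\nabla\rho$ is the
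tangential part of $X$. Then $|V|\leq\frac85\rho^{-1}$. Minimality gives
$\Div X^T=3$ and $\Div Y=0$, so
\[
 \rho^2\Div V=3-2|\nabla\rho|^2-|\cot\theta|\langle\nabla\rho,Y\rangle
 \geq\tfrac25 .
\]
On $\partial M$, the vector $X$ is horizontal and the horizontal part of $\mu$
has length $|\cos\theta|$. Thus $\langle X,\mu\rangle\leq|\cos\theta|\,\rho$,
and $\langle V,\mu\rangle\leq0$ by \eqref{eq:contact}. The divergence theorem
yields
\[
 \frac25\int_M\rho^{-2}\phi^2\leq-2\int_M\phi\,\langle V,\nabla\phi\rangle
 \leq\frac{16}5\int_M\rho^{-1}|\phi|\,|\nabla\phi| ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Stability and the boundary terms}

The following lemma is the only place where stability is used. In both
applications, $Z$ is essentially $\frac12\nabla f^2$, and $P$ records the
boundary term that is left over.

\begin{lemma}\label{lem:key}
On a relatively open set $\Omega\subset M$, let $f\geq0$ be locally Lipschitz,
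$Z$ a smooth vector field, and $P$ a smooth symmetric $2$-tensor, with
\begin{equation}\label{eq:H0}
 \langle Z,\mu\rangle=qf^2+\cot\theta\,P(\mu,\mu)
 \qquad\text{on }\Omega\cap\partial M.
\end{equation}
Suppose that there are measurable functions $\cA,\cB\geq0$ such that, almost
everywhere in $\Omega$,
\begin{gather}
 \Div Z+|h|^2f^2-|\nabla f|^2=\cA+\cB,\label{eq:H1}\\
 |\langle P,h\rangle|\leq\cA,\qquad|\Div P|^2\leq10\,\cA\cB,\label{eq:H2}\\
 |P|+|Z-f\nabla f|\leq4f\sqrt{\cA+\cB}.\label{eq:H3}
\end{gather}
Then every Lipschitz function $\eta$ with compact support in $\Omega$
satisfies
\[
 \int_M(\cA+\cB)\,\eta^2\leq C\int_Mf^2|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Let $W=Z+\delta\,PY$. By \eqref{eq:contact} and \eqref{eq:H0},
$\langle W,\mu\rangle=qf^2$ on the boundary. So the boundary term in
\eqref{eq:stability} for $\phi=f\eta$ equals $\int_M\Div(\eta^2W)$, and
stability becomes
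\begin{equation}\label{eq:tested}
 \int_M\bigl(\cA+\cB+\delta\Div(PY)\bigr)\eta^2
 \leq\int_Mf^2|\nabla\eta|^2+2\int_M\eta\,\langle f\nabla f-W,\nabla\eta\rangle .
\end{equation}
By \eqref{eq:Y}, $\Div(PY)=\langle\Div P,Y\rangle-\nu_4\langle P,h\rangle$ and
$|Y|^2+\nu_4^2=1$. Hence \eqref{eq:H2} gives
\[
 |\Div(PY)|^2\leq10\,\cA\cB+\cA^2
 =\tfrac{25}9(\cA+\cB)^2-\tfrac19(4\cA-5\cB)^2 .
\]
The left side of \eqref{eq:tested} is therefore at least
$(1-\frac53|\delta|)\int_M(\cA+\cB)\eta^2$, and this coefficient is positive by
\eqref{eq:angle}. Finally, $|f\nabla f-W|\leq4f\sqrt{\cA+\cB}$ by
\eqref{eq:H3}, so Young's inequality absorbs the last term of
\eqref{eq:tested}.
\end{proof}

\section{Harmonic functions and an integral gradient estimate}
\label{sec:harmonic}

\begin{proposition}\label{prop:gradient}
Let $v$ be a smooth positive harmonic function on a relatively open set
$\Omega\subset M$, with $\partial_\mu v=0$ on $\Omega\cap\partial M$. Then every
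Lipschitz function $\eta$ with compact support in $\Omega$ satisfies
\[
 \int_M|\nabla\log v|^4\eta^2\leq C\int_M|\nabla\log v|^2|\nabla\eta|^2 .
\]
\end{proposition}

\begin{proof}
Put $u=\log v$ and $S=\nabla^2u$. We apply Lemma~\ref{lem:key} to
\[
 f=|\nabla u|,\qquad Z=\tfrac12\nabla f^2+\tfrac14f^2\nabla u,\qquad
 P(U,V)=h(\nabla u\times U,\nabla u\times V),
\]
where $\times$ is the cross product of the oriented $3$-manifold $M$. Note that
$\Delta u=-f^2$. At a point where $f>0$, take an oriented orthonormal frame
with $\nabla u=fe_1$, so that $\nabla f=Se_1$. The index $\alpha$ runs over
$\{2,3\}$. The only components of $P$ that can be nonzero are
\begin{equation}\label{eq:P-components}
 P_{22}=f^2h_{33},\qquad P_{33}=f^2h_{22},\qquad P_{23}=P_{32}=-f^2h_{23}.
\end{equation}
At a boundary point we may take $e_3=\mu$. Then
$P(\mu,\mu)=-f^2h(\mu,\mu)-h(\nabla u,\nabla u)$ by minimality, and
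\eqref{eq:H0} follows from \eqref{eq:bdry-u}.

Bochner's formula, \eqref{eq:simons} and $\Delta u=-f^2$ give
\[
 \tfrac12\Delta f^2=|S|^2-2f^2S_{11}-f^2|he_1|^2,\qquad
 \Div(f^2\nabla u)=2f^2S_{11}-f^4 .
\]
Substituting $S_{11}=-f^2-S_{22}-S_{33}$, we obtain \eqref{eq:H1} with
\[
 \cA=f^2\sum_\alpha|he_\alpha|^2,\qquad
 \cB=\sum_\alpha|Se_\alpha|^2+\tfrac32f^2(S_{22}+S_{33})+\tfrac54f^4 .
\]
We complete the square in two ways:
\begin{align}
 \cB&=\tfrac18f^4+\sum_\alpha\bigl|Se_\alpha+\tfrac34f^2e_\alpha\bigr|^2,
 \label{eq:square1}\\
 10\,\cB&=\sum_\alpha|Se_\alpha|^2
 +\sum_\alpha\bigl|3Se_\alpha+\tfrac52f^2e_\alpha\bigr|^2 .
 \label{eq:square2}
\end{align}
By \eqref{eq:P-components}, $|\langle P,h\rangle|\leq\cA$ and
$|P|\leq f\sqrt{\cA}$. By \eqref{eq:square1},
$|Z-f\nabla f|=\frac14f^3\leq f\sqrt{\cB}$. In particular, \eqref{eq:H3} holds.

It remains to bound $\Div P$. The product rule gives
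\begin{align*}
 (\Div P)(V)={}&\sum_i(\nabla_{e_i}h)(\nabla u\times e_i,\nabla u\times V)
 +\sum_ih(Se_i\times e_i,\nabla u\times V)\\
 &+\sum_ih(\nabla u\times e_i,Se_i\times V).
\end{align*}
The first two sums vanish, because $\nabla h$ and $S$ are symmetric while the
cross product is skew. The third equals
$f\,h(e_3,Se_2\times V)-f\,h(e_2,Se_3\times V)$. Hence, by \eqref{eq:square2},
\[
 |\Div P|^2\leq f^2\bigl(|he_3||Se_2|+|he_2||Se_3|\bigr)^2
 \leq\cA\sum_\alpha|Se_\alpha|^2\leq10\,\cA\cB .
\]

On $\{f=0\}$, the quantities $Z$, $P$ and $\Div P$ vanish, and $\nabla f=0$
almost everywhere. There the hypotheses hold with $\cA=0$ and $\cB=|S|^2$.
Since $\cB\geq\frac18f^4$, Lemma~\ref{lem:key} gives the result.
\end{proof}

\section{An integral curvature estimate}\label{sec:curvature}

\begin{proposition}\label{prop:curvature}
Every Lipschitz function $\eta$ with compact support in $M$ satisfies
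\[
 \int_M|h|^4\eta^4\leq C\int_M|\nabla\eta|^4 .
\]
\end{proposition}

\begin{proof}
This time we apply Lemma~\ref{lem:key} to
\[
 f=\sqrt{3/2}\;|h|,\qquad Z=\tfrac12\nabla|h|^2,\qquad
 P=\tfrac12|h|^2h-(\tr h^3)\,g .
\]
Condition \eqref{eq:H0} is \eqref{eq:bdry-h}. Simons' identity gives
\eqref{eq:H1} with
\[
 \cA=\tfrac12|h|^4=\langle P,h\rangle,\qquad
 \cB=|\nabla h|^2-\tfrac32\bigl|\nabla|h|\bigr|^2 .
\]
On $\{h=0\}$, the quantities $Z$, $P$ and $\Div P$ vanish, and $\nabla|h|=0$
almost everywhere, so there is nothing more to check. At any other point,
diagonalize $h$, with eigenvalues $\kappa_i$. The symmetry of $\nabla h$ gives
$\cB\geq\cB_1+\cB_2+\cB_3$, where
\[
 \cB_k=h_{kkk}^2+3\sum_{i\neq k}h_{iik}^2-\tfrac32(\nabla_k|h|)^2 .
\]
Moreover, since $\Div h=0$,
\[
 |h|\nabla_k|h|=\sum_i\kappa_ih_{iik},\qquad
 (\Div P)_k=\sum_i(\kappa_k\kappa_i-3\kappa_i^2)\,h_{iik}.
\]
We claim that
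\begin{equation}\label{eq:claim}
 (\nabla_k|h|)^2\leq6\,\cB_k,\qquad (\Div P)_k^2\leq5\,|h|^4\,\cB_k .
\end{equation}
By symmetry, take $k=1$. As $h$ and $\nabla h$ are trace-free, we may write
\[
 (\kappa_1,\kappa_2,\kappa_3)=(-2a,\,a+b,\,a-b),\qquad
 (h_{111},h_{221},h_{331})=(-2x,\,x+y,\,x-y).
\]
Then $|h|^2=6a^2+2b^2$ and $|h|\nabla_1|h|=6ax+2by$. With $z=(bx-ay)/|h|$,
Lagrange's identity gives
\[
 (\nabla_1|h|)^2=6x^2+2y^2-12z^2,\qquad\text{so}\qquad
 \cB_1=x^2+3y^2+18z^2 .
\]
This proves the first half of \eqref{eq:claim}. For the second half, we compute
\[
 (\Div P)_1=6(a^2-b^2)x-16aby=6a^2x-22aby-6b|h|z .
\]
The Cauchy--Schwarz inequality and $48a^2b^2\leq|h|^4$ yield
\begin{align*}
 (\Div P)_1^2&\leq\bigl(36a^4+\tfrac{484}3a^2b^2+2b^2|h|^2\bigr)\cB_1\\
 &=\bigl(|h|^4+\tfrac{448}3a^2b^2\bigr)\cB_1\leq\tfrac{37}9|h|^4\cB_1 ,
\end{align*}
which proves the claim.

Summing \eqref{eq:claim} over $k$, we get $\cB\geq0$,
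$|\Div P|^2\leq10\,\cA\cB$, and
$|Z-f\nabla f|=\frac12|h|\,\bigl|\nabla|h|\bigr|\leq f\sqrt{\cB}$. Also
$|P|\leq(\frac12+\sqrt3)|h|^3\leq3f\sqrt{\cA}$. Thus \eqref{eq:H2} and
\eqref{eq:H3} hold. Lemma~\ref{lem:key}, with $\eta^2$ in place of $\eta$,
gives
\[
 \int_M|h|^4\eta^4\leq C\int_M|h|^2\eta^2|\nabla\eta|^2 ,
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{The Neumann potential and Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:potential}
There is a smooth function $G>0$ on $M$ such that
\[
 \int_M\rho^{-2}G^2<\infty,\qquad \int_M|\nabla\log G|^4<\infty .
\]
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the completion of $C_c^\infty(M)$ in the norm
$\|\nabla\phi\|_{L^2}$. By Lemma~\ref{lem:hardy}, $\mathcal D$ is a Hilbert
space of $H^1_{\rm loc}$ functions, continuously embedded in
$L^2(M,\rho^{-2}dV_g)$. Fix a nonzero function $0\leq\zeta\in C_c^\infty(M)$.
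By the Riesz representation theorem, the functional
\[
 \phi\longmapsto\int_M\bigl(\tfrac12|\nabla\phi|^2-\zeta\phi\bigr)
\]
has a unique minimizer $G\in\mathcal D$. Passing from $G$ to $|G|$ does not
increase its value, so $G\geq0$. By elliptic regularity, $G$ is smooth up to
the boundary, with
\[
 \Delta G=-\zeta\quad\text{in }M,\qquad
 \partial_\mu G=0\quad\text{on }\partial M .
\]
The strong maximum principle and Hopf's lemma give $G>0$ on $M$.

Choose a smooth function $0\leq\psi\leq1$ which vanishes near $\supp\zeta$ and
equals $1$ outside a compact set. For $\varepsilon>0$,
Proposition~\ref{prop:gradient} with $\Omega=M\setminus\supp\zeta$,
$v=G+\varepsilon$ and $\eta=\psi\chi_R$ gives
\[
 \int_M\frac{|\nabla G|^4}{(G+\varepsilon)^4}\,\psi^2\chi_R^2
 \leq C\int_M\frac{|\nabla G|^2}{G^2}\,|\nabla\psi|^2
 +\frac{C}{\varepsilon^2R^2}\int_M|\nabla G|^2 .
\]
The first term on the right is finite and does not depend on $\varepsilon$ or
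$R$. Let $R\to\infty$ and then $\varepsilon\to0$. By Fatou's lemma,
$\int_M|\nabla\log G|^4\psi^2<\infty$. Since $\log G$ is smooth and $1-\psi$
has compact support, the proposition follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Take $G$ from Proposition~\ref{prop:potential} and set
$\phi_\varepsilon=G/(G+\varepsilon)$. Then
\[
 \phi_\varepsilon^4\leq\phi_\varepsilon^2\leq\frac{G^2}{\varepsilon^2},\qquad
 |\nabla\phi_\varepsilon|\leq\frac{\varepsilon}{G+\varepsilon}\,|\nabla\log G| .
\]
For large $R$ we have $\rho\leq3R$ on $B_{2R}$, because $|\nabla\rho|\leq1$.
Hence Proposition~\ref{prop:curvature} with $\eta=\phi_\varepsilon\chi_R$ gives
\[
 \int_{B_R}|h|^4\phi_\varepsilon^4
 \leq C\int_M\Bigl(\frac{\varepsilon}{G+\varepsilon}\Bigr)^4|\nabla\log G|^4
 +\frac{C}{\varepsilon^2R^2}\int_M\rho^{-2}G^2 .
\]
As $R\to\infty$, the last term disappears. As $\varepsilon\to0$, the remaining
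term on the right tends to zero by dominated convergence, while
$\phi_\varepsilon$ increases to $1$. Therefore $\int_M|h|^4=0$, and $X$ is
flat.
\qed

\begin{remark}
If $\partial M=\emptyset$, we may take $\theta=\pi/2$. Then $\delta=0$, the
tensors $P$ play no role, and the half-space is never used. The argument
becomes a proof of the theorem of Chodosh--Li \cite{CL} in $\R^4$. In
comparison with the Green function proofs in \cite{CCMMR,HLW}, it needs no
reduction to bounded curvature, no pointwise gradient estimate, and no decay of
$G$ at infinity.
\end{remark}

\end{document}
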